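\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\PL}{\mathbf{PL}}
\newcommand{\BD}{\mathbf{BD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Upp}{{\Uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Links}{\mathcal{L}}
\newcommand{\Fork}{\mathsf{Fork}}
\newcommand{\Scott}{\mathsf{Scott}}
\DeclareMathOperator{\Logic}{Logic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Relint}{Relint}
\DeclareMathOperator{\height}{\mathsf{height}}
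\DeclareMathOperator{\st}{o}

\title{The Intermediate Logics of Arbitrary Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adam-Day, Bezhanishvili, Gabelaia and Marra gave a finite axiomatisation of the intermediate logic of a convex polyhedron. We determine exactly how far the hypothesis of convexity can be relaxed. To each compact polyhedron $P$ we attach a subpolyhedron, its singular set, which is empty when $P$ is convex. Our main result is that the logic of $P$ is finitely axiomatisable if and only if the singular set has dimension at most one. In that case the axioms can be computed from a triangulation. This covers every polyhedron in $\R^3$. We also exhibit two polyhedra in $\R^4$ whose logics are $\Pi^0_1$-complete, and so have no recursive axiomatisation. One is three-dimensional and star-shaped, and the other is a union of two convex polyhedra. This answers a question of Dekker.
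\end{abstract}

\section{Introduction}

The open subpolyhedra of a compact polyhedron $P$ form a Heyting algebra, and so $P$ determines an intermediate logic $\Logic(P)$. This semantics is due to Bezhanishvili, Marra, McNeill and Pedrini \cite{BMMP}, who proved that it is complete for $\IPC$ and that it detects dimension. Adam-Day, Bezhanishvili, Gabelaia and Marra studied the logics of classes of polyhedra in \cite{nerve}. In \cite{convex} they proved that every $n$-dimensional convex polyhedron has the logic
\[
\PL_n=\BD_n+\chi(\Fork)+\chi(\Scott),
\]
axiomatised over the logic of height $n$ by the Jankov-Fine formulas of two four-element frames. From this they deduced a finite axiomatisation of the logic $\PL$ of all convex polyhedra.

Less is known without convexity. Logics of planar polygons are described in \cite{flat}. The closest earlier work is the thesis of Dekker \cite{dekker}. He shows that the logic of a piecewise-linear manifold with boundary depends only on its dimension, that there are continuum many logics of classes of polyhedra, and that validity on polyhedra in $\R^3$ is decidable. He leaves open whether validity on polyhedra in $\R^4$ is decidable. Undecidability has recently been proved for Medvedev's logic \cite{AK} and for some logics of face posets under reverse inclusion \cite{JX}. Those logics have infinite height, whereas the logic of a polyhedron has finite height.

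Here we settle the question of finite axiomatisability for every polyhedron. Triangulate $P$, and let $\Sing P$ be the union of those simplices whose link is disconnected and is not just a pair of points. Our main result (Theorem~\ref{thm:main}) is:
\[
\Logic(P)\text{ is finitely axiomatisable}\quad\Longleftrightarrow\quad\Dim\Sing P\leq1 .
\]
The axiomatisation of $\PL_n$ above belongs to the case $\Sing P=\varnothing$. The condition holds for all polyhedra of dimension at most two and all polyhedra in $\R^3$. It fails for three tetrahedra with a common triangle. We further show (Theorem~\ref{thm:undecidable}) that $\Logic(P)$ can be undecidable, already in dimension three and already for a union of two convex polyhedra in $\R^4$.

The proof of the main result has two halves. If $\Dim\Sing P\leq 1$, then the links of $P$ have finitely many singular points. We show that a map from such a link onto a frame can be prescribed almost freely away from these points. Its existence then depends only on a weighted graph of bounded size, and this bounds the size of the axioms. If $\Dim\Sing P\geq2$, we build frames with many `seams'. Each seam uses up a vertex of a link, so these frames refute $\Logic(P)$. However, any valuation of few variables identifies some top elements, and this opens all the seams at once.

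Two ideas are borrowed. The pigeonhole argument on top elements follows the pattern of the proof by Maksimova, Skvortsov and Shehtman that Medvedev's logic is not finitely axiomatisable \cite{MSS}. The undecidability proof reduces from contractibility of loops, as do the undecidability proofs for distributed tasks in \cite{GK,HR}.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:sing} introduces singular sets. The results are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:finite}--\ref{sec:undecidable}.

\section{Preliminaries}\label{sec:prelim}

Our references are \cite{CZ} for intermediate logics and \cite{RS} for polyhedra. The terminology mostly follows \cite{convex}.

\subsection{Frames and logics}

A \emph{frame} is a finite poset, topologised so that the upsets are open. We write $\up x=\{y\mid y\geq x\}$ and $\Upp x=\up x\setminus\{x\}$, and $\dn X$ for the downset generated by $X$. The \emph{height} of a frame is one less than the size of its largest chain. The \emph{depth} of $x$ is the height of $\up x$, and a \emph{top} is an element of depth $0$. If $F$ has a root $\bot$, we put $F^+=F\setminus\{\bot\}$. A map $f$ is a \emph{p-morphism} if $f[\up x]=\up f(x)$ for all $x$.

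The Jankov-Fine formula $\chi(F)$ of a rooted frame $F$ is refuted on a frame $G$ if and only if some upset of $G$ maps p-morphically onto $F$. The logic $\BD_n$ of frames of height at most $n$ is finitely axiomatisable, and by Segerberg's theorem all its extensions have the finite model property \cite{CZ}.

Given a map $q$, call a subset $U$ of its domain \emph{saturated} if $q^{-1}[q[U]]=U$. Put $b(0,m)=2^m$ and $b(i+1,m)=2^{m+b(i,m)}$.

\begin{lemma}\label{lem:quotient}
Given at most $m$ upsets of a frame $F$ of height at most $n$, there is a surjective p-morphism $q\colon F\to F'$ for which they are all saturated, with $|F'|\leq b(n,m)$.
\end{lemma}

\begin{proof}
Let $q$ be dual to the inclusion of the Heyting subalgebra which they generate. A point of $F'$ is determined by its strict upset and the generators which contain it. By induction, $F'$ has at most $b(i,m)$ points of depth at most $i$.
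\end{proof}

\subsection{Polyhedra and polyhedral maps}

Polyhedra are compact, and are non-empty unless they arise as links or subpolyhedra. A simplicial complex $\Sigma$ is regarded as a frame under the face relation. Its support is $|\Sigma|$, and its barycentric subdivision is $\Sd\Sigma$. The \emph{carrier} of $x\in|\Sigma|$ is the simplex with $x$ in its relative interior. The \emph{open star} $\st(\sigma)$ consists of the points whose carrier lies in $\up\sigma$. An \emph{open subpolyhedron} of $P$ is the complement in $P$ of a subpolyhedron.

A set is \emph{semilinear} if it is a finite Boolean combination of half-spaces. A map $f$ from a semilinear set to a frame is \emph{polyhedral} if it is continuous and has semilinear fibres. An open surjective polyhedral map is a \emph{realisation}, and its domain is said to \emph{realise} the frame. Note that $f$ is continuous and open if and only if, for each $x$, all small enough neighbourhoods of $x$ have image $\up f(x)$.

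The carrier map $|\Sigma|\to\Sigma$ is a realisation. Conversely, let $f\colon|\Sigma|\to F$ be polyhedral. Then $f$ is constant on the relative interiors of the simplices of some subdivision $\Delta$ of $\Sigma$. The induced map $\Delta\to F$, also written $f$, is monotone, and it is a p-morphism if $f$ is open. We say that $\Delta$ is \emph{adapted} to $f$. The same applies to maps defined on an open subpolyhedron, which becomes an upset of $\Delta$.

\begin{theorem}\label{thm:known}
Let $\Sigma$ triangulate $P$.
\begin{enumerate}
\item $\Logic(P)$ is the logic of the triangulations of $P$. It is also the logic of the iterated barycentric subdivisions of $\Sigma$.
\item For a rooted frame $F$, we have $P\nvDash\chi(F)$ if and only if some open subpolyhedron of $P$ realises $F$. In that case $F\vDash\Logic(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{BMMP} and \cite[\S4]{nerve} for (1), and \cite[\S4]{convex} for (2).
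\end{proof}

A \emph{frame of $P$} is a rooted frame validating $\Logic(P)$. Since $F\nvDash\chi(F)$, a rooted frame $F$ is a frame of $P$ if and only if $P\nvDash\chi(F)$.

\subsection{Links}

The link $\lk(\sigma,\Sigma)$ is isomorphic, as a poset, to $\Upp\sigma$. If $\Delta$ subdivides $\Sigma$, the \emph{carrier} of $\rho\in\Delta$ is the simplex $\sigma\in\Sigma$ with $\Relint\rho\subseteq\Relint\sigma$. We write $*$ for the join and $\mathbb S^j$ for the $j$-sphere, with $\mathbb S^{-1}=\varnothing$.

\begin{lemma}\label{lem:join}
If $\rho\in\Delta$ has carrier $\sigma\in\Sigma$ and $k=\Dim\sigma-\Dim\rho$, then $|\lk(\rho,\Delta)|$ is PL homeomorphic to $\mathbb S^{k-1}*|\lk(\sigma,\Sigma)|$.
\end{lemma}

\begin{proof}
Take the cone of directions into $|\Sigma|$ at a point of $\Relint\rho$, modulo the directions along $\rho$. This is the infinite cone on $|\lk(\rho,\Delta)|$. It is also the product of $\R^k$ with the infinite cone on $|\lk(\sigma,\Sigma)|$. Now use the PL invariance of links \cite[Chapter~2]{RS}.
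\end{proof}

\section{Singular sets}\label{sec:sing}

\subsection{The singular set of a frame}

\begin{definition}
A poset is \emph{split} if it is disconnected and has at least three elements. An element $x$ of a frame $F$ is a \emph{branch point} if $\Upp x$ is split. The \emph{singular set} $\Sing F$ is the downset generated by the branch points. The frame is \emph{regular} if $\Sing F=\varnothing$.
\end{definition}

There are two split posets with three elements: the antichain, and the disjoint union of a two-element chain and a point. Adding a root gives the frames $\Fork$ and $\Scott$ respectively. A frame validates $\PL=\IPC+\chi(\Fork)+\chi(\Scott)$ if and only if it is regular \cite[\S7.1]{convex}. In a regular frame, $\Upp x$ has at most two elements when $x$ has depth $1$, and is connected when $x$ has greater depth.

A poset which maps monotonically onto a split poset is split. This gives the following.

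\begin{lemma}\label{lem:lift}
Let $f\colon F\to G$ be a p-morphism and $y\in G$ a branch point. Every maximal element of $f^{-1}(y)$ is a branch point. Consequently $f^{-1}[\Sing G]\subseteq\Sing F$.
\end{lemma}

\begin{proof}
If $x$ is maximal in $f^{-1}(y)$ then $f[\Upp x]=\Upp y$. For the second claim, if $f(x')\leq y$ then $x'$ lies below a maximal element of $f^{-1}(y)$.
\end{proof}

\subsection{The singular set of a polyhedron}

A simplex is a branch point exactly when the support of its link is disconnected and is not a pair of points.

\begin{lemma}\label{lem:subdivide}
Let $\Delta$ subdivide $\Sigma$. Then $\rho\in\Delta$ is a branch point if and only if its carrier is a branch point of $\Sigma$ and has the same dimension as $\rho$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:join}. For $k\geq1$, a join $\mathbb S^{k-1}*X$ is connected or a pair of points.
\end{proof}

Two triangulations of $P$ have a common subdivision. So the polyhedron
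\[
\Sing P:=|\Sing\Sigma|
\]
does not depend on the triangulation $\Sigma$. It contains no maximal simplex. It is empty when $P$ is convex, since the links are then balls, spheres or empty. Applying Lemma~\ref{lem:lift} to an adapted subdivision, we obtain:

\begin{lemma}\label{lem:pullback}
If $f$ is an open polyhedral map from an open subpolyhedron of $P$ to a frame $G$, then $f^{-1}[\Sing G]\subseteq\Sing P$.
\end{lemma}

\subsection{The frames of a polyhedron}

Fix a triangulation $\Sigma$ of $P$. Let $\Links(P)$ be the finite set of supports of links of simplices of $\Sd\Sigma$. Each $\sigma\in\Sigma$ is the carrier of simplices of $\Sd\Sigma$ of every dimension up to $\Dim\sigma$. So, by Lemma~\ref{lem:join}, each link in each subdivision of $\Sigma$ is PL homeomorphic to a member of $\Links(P)$.

\begin{lemma}\label{lem:links}
A rooted frame $F$ is a frame of $P$ if and only if some $L\in\Links(P)$ realises $F^+$. Here the empty link realises the empty frame.
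\end{lemma}

\begin{proof}
If $P\nvDash\chi(F)$, then an upset of some subdivision $\Delta$ of $\Sigma$ maps p-morphically onto $F$. Let $\rho$ be maximal in the fibre of the root. Then $\Upp\rho\cong\lk(\rho,\Delta)$ maps p-morphically onto $F^+$.

Conversely, suppose that $|\lk(\rho,\Sd\Sigma)|$ realises $F^+$, and let $\Lambda$ be an adapted subdivision of this link. Joining $\rho$ with $\Lambda$ retriangulates the closed star of $\rho$ and leaves the set $\st(\rho)$ unchanged. In the new triangulation $\up\rho$ is $\Lambda$ with a root added, and so it maps p-morphically onto $F$. Hence $\st(\rho)$ realises $F$.
\end{proof}

\section{The logic of a polyhedron}\label{sec:results}

\begin{theorem}\label{thm:main}
For every polyhedron $P$, the logic $\Logic(P)$ is finitely axiomatisable if and only if $\Dim\Sing P\leq1$.
\end{theorem}

The two directions hold in the following stronger forms, which are proved in Sections~\ref{sec:finite} and~\ref{sec:nonfinite}.

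\begin{theorem}\label{thm:finite}
If $\Dim P=n$ and $\Dim\Sing P\leq1$, then $\Logic(P)$ is axiomatised over $\BD_n$ by finitely many Jankov-Fine formulas, which can be computed from a triangulation of $P$. In particular, $\Logic(P)$ is decidable.
\end{theorem}

\begin{theorem}\label{thm:nonfinite}
If $\Dim\Sing P\geq2$, then $\Logic(P)$ has no axiomatisation in finitely many variables.
\end{theorem}

\begin{corollary}\label{cor:low}
If $\Dim P\leq2$ or $P\subseteq\R^3$, then $\Logic(P)$ is finitely axiomatisable. The logic of three tetrahedra in $\R^4$ glued along a common triangle is not.
\end{corollary}

\begin{proof}
Under either hypothesis, the link of a simplex of dimension at least $2$ has at most two points. In the example, the link of the triangle consists of three points.
\end{proof}

Beyond the threshold even recursive axiomatisability can fail, as we show in Section~\ref{sec:undecidable}.

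\begin{theorem}\label{thm:undecidable}
There are polyhedra $P_1,P_2\subseteq\R^4$ whose logics are $\Pi^0_1$-complete, such that $P_1$ is three-dimensional and star-shaped, and $P_2$ is a union of two convex polyhedra.
\end{theorem}

By Corollary~\ref{cor:low} and \cite{convex}, none of the numbers four, three and two can be lowered. The G\"odel translation shows that the modal logics of $P_1$ and $P_2$ are undecidable too, which answers the question in \cite{dekker}.

\section{Finite axiomatisability}\label{sec:finite}

We first show that regular frames can be realised inside arbitrarily small regions. We then characterise the frames realised by a polyhedron with finite singular set, and finally bound the size of the axioms.

\subsection{Realising regular frames}

A \emph{zigzag} in a frame $H$ is a sequence $t_0,x_1,t_1,\dots,x_m,t_m$ in which the $t_i$ are tops and $\Upp x_i=\{t_{i-1},t_i\}$. We allow $t_{i-1}=t_i$. Together with reals $c_1<\dots<c_m$, a zigzag defines an open polyhedral map $\zeta\colon\R\to H$. It sends $c_i$ to $x_i$, and the complementary intervals, in order, to $t_0,\dots,t_m$. The next lemma is a variant of one in \cite[\S7.1]{convex}.

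\begin{lemma}\label{lem:zigzag}
Any two tops of a connected regular frame $H$ are joined by a zigzag.
\end{lemma}

\begin{proof}
Being joined by a zigzag is an equivalence relation on tops. We show by induction on depth that the tops above any $x$ lie in a single class $[x]$. This is clear in depth at most $1$. In greater depth $\Upp x$ is connected, and comparable elements of it have the same class, so all its elements do. The same argument now applies to $H$ itself.
\end{proof}

\begin{lemma}\label{lem:patch}
Let $H$ be a non-empty connected regular frame and $t$ a top of $H$.
\begin{enumerate}
\item \emph{(Patches.)} If $\height H\leq d$, there is a realisation $\R^d\to H$ equal to $t$ outside a bounded set.
\item \emph{(Spikes.)} Let $\height H\leq d-1$, and let $\tau$ be a $d$-simplex with a vertex $v$. There is an open polyhedral map $\tau\setminus\{v\}\to H$ which equals $t$ on a neighbourhood of $\partial\tau\setminus\{v\}$ and maps every punctured neighbourhood of $v$ onto $H$.
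\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$. For (1) with $d=0$ and (2) with $d=1$, the frame is a point and the constant map will do.

Assume (1) for $d-1$, where $d\geq2$. We prove (2) for $d$. Take a patch $g\colon\R^{d-2}\times\R\to H$, and choose coordinates so that $g=t$ outside a compact subset of $(-1,1)^{d-2}\times(0,1)$. The restriction of $g$ to the half-space $\R^{d-2}\times[0,\infty)$ is still a realisation. For non-zero $(y,u,s)\in\R^{d-2}\times\R\times\R$, put
\[
h(y,u,s)=\begin{cases}
t& s\leq0,\\
g(y/s,\,|u|/s)&0<s\leq1,\\
g(y,\,|u|+s-1)&s\geq1.
\end{cases}
\]
The fibres of $h$ are semilinear. On each of the last two regions, the argument of $g$ is a continuous open map onto the half-space, and the two formulas agree at $s=1$. So $h$ is continuous and open where $s>0$. Moreover, $h=t$ outside the set
\[
\{(y,u,s)\mid \|y\|_\infty<s,\ |u|<s,\ 0<s<2\}.
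\]
Thus $h$ is locally constant where $s\leq0$. The displayed set lies in the interior of a $d$-simplex with vertex $0$, which we identify affinely with $\tau$. Finally, $h(sy,su,s)=g(y,u)$ for $u\geq0$ and $0<s\leq 1$. So every punctured neighbourhood of $0$ is mapped onto $H$.

Now assume (2) for $d\geq1$. We prove (1) for $d$. By Lemma~\ref{lem:zigzag} there is a zigzag which starts at $t$ and visits every element of depth at most $1$. Choose negative $c_i$, and start with the open polyhedral map $p\mapsto\zeta(-\|p\|_\infty)$ on $\R^d$. For each $x$ of depth at least $2$, choose a top $t_x>x$ and a $d$-simplex $\tau_x$ in the open fibre of $t_x$. Take these simplices pairwise disjoint. The frame $\Upp x$ is connected and regular, and has height at most $d-1$. Redefine the map on $\tau_x$ by sending one vertex to $x$ and using a spike for $(\Upp x,t_x)$ on the rest. Small neighbourhoods of that vertex have image $\up x$, so the result is a realisation of $H$.
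\end{proof}

This already gives a short proof of the completeness theorem of \cite{convex} and of Dekker's theorem on manifolds.

\begin{corollary}
If $\Dim P=n$, then $\Logic(P)=\PL_n$ if and only if $\Sing P=\varnothing$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:known}(1), $P\vDash\PL_n$ if and only if $\Sing P=\varnothing$. By Lemma~\ref{lem:patch}(1), the interior of an $n$-simplex of $P$ realises every rooted frame of $\PL_n$. Since $\PL_n$ has the finite model property, $\Logic(P)\subseteq\PL_n$.
\end{proof}

\subsection{Diagrams}

A \emph{diagram} is a finite bipartite multigraph whose two kinds of vertices are called \emph{nodes} and \emph{pieces}. Each piece and each edge has a natural number as its \emph{weight}.

Call a frame $G$ \emph{tame} if all its branch points are minimal. Its diagram $\Gamma(G)$ is then defined as follows.
\begin{itemize}
\item The nodes are the branch points.
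\item The pieces are the components of $G\setminus\Sing G$, weighted by height.
\item The edges at a node $g$ are the components $E$ of $\Upp g$, weighted by height. The edge $E$ joins $g$ to the piece containing $E$.
\end{itemize}
The pieces and edges are connected regular upsets of $G$.

Next let $L$ be a triangulated polyhedron with $\Sing L$ finite. Its diagram $\Gamma(L)$ is defined similarly.
\begin{itemize}
\item The nodes are the points of $\Sing L$.
\item The pieces are the components of $L\setminus\Sing L$, weighted by dimension.
\item The edges at a node $v$ are the components $e$ of $\st(v)\setminus\{v\}$, with weight $\Dim e-1$. The edge $e$ joins $v$ to the piece containing $e$.
\end{itemize}
Subdivision does not change this diagram.

\begin{definition}
A \emph{reduction} $\alpha\colon\Gamma\to\Gamma'$ maps vertices to vertices, sending pieces to pieces. Whenever $\alpha(v)$ is a node, it also maps the edges at $v$ to edges at $\alpha(v)$. We require the following.
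\begin{enumerate}
\item[(R1)] If $e$ joins a node $v$ to a piece $X$, then either $\alpha(v)=\alpha(X)$, or $\alpha(v)$ is a node and $\alpha(e)$ joins it to $\alpha(X)$.
\item[(R2)] Every node of $\Gamma'$ is the image of a node. Every piece of $\Gamma'$ is the image of a piece of at least the same weight.
\item[(R3)] If $\alpha(v)$ is a node, every edge at $\alpha(v)$ is the image of an edge at $v$ of at least the same weight.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:diagram}
Suppose that $\Sing L$ is finite. Then $L$ realises a frame $G$ if and only if $G$ is tame and there is a reduction $\Gamma(L)\to\Gamma(G)$.
\end{theorem}

\begin{proof}
Let $f\colon L\to G$ be a realisation, and use an adapted triangulation. By Lemma~\ref{lem:pullback}, the fibre of a branch point $g$ lies in $\Sing L$, so it consists of vertices. If $g'<g$, a simplex over $g'$ would be a proper face of a simplex over $g$, which is impossible. So $G$ is tame.

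Each piece $X$ of $L$ is connected and is mapped into $G\setminus\Sing G$, hence into one piece $\alpha(X)$. For a node $v$, let $\alpha(v)$ be $f(v)$ if this is a node, and otherwise the piece containing $f(v)$. In the first case $f$ maps $\st(v)\setminus\{v\}$ onto $\Upp f(v)$. So it maps each edge $e$ at $v$ into an edge $\alpha(e)$. Continuity gives (R1), and surjectivity gives the first part of (R2).

Take a longest chain $y_0<\dots<y_h$ in a piece $H$ of $G$. It lifts to a chain of simplices $\rho_0<\dots<\rho_h$, and we may take $\rho_h$ maximal because $y_h$ is a top. Then $\Relint\rho_h$ lies in a piece of dimension at least $h$, which $\alpha$ sends to $H$. This completes (R2). For (R3), take a longest chain $y_0<\dots<y_h$ in an edge at $f(v)$, and lift it to $v<\rho_0<\dots<\rho_h$. Then $\Dim\rho_h\geq h+1$.

Conversely, let $\alpha$ be a reduction, and let $V$ be the set of nodes which it sends to nodes. Choose a top $t_H$ in each piece $H$ of $G$. Begin with the map $f$ which equals $t_{\alpha(X)}$ on each piece $X$, equals $t_{\alpha(v)}$ at each node $v\notin V$, and equals $\alpha(v)$ at each $v\in V$. By (R1), it is locally constant on $L\setminus V$. We modify it in three steps, each of which keeps it open and polyhedral on $L\setminus V$.

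\emph{Step 1.} Let $e$ be an edge at $v\in V$, and let $H$ be the piece containing $\alpha(e)$. Choose a zigzag in $H$ from $t_H$ to a top $t_e\in\alpha(e)$, and take the numbers $c_i$ in $(\frac12,1)$. The barycentric coordinate $\beta_v$ of $v$ is a piecewise-linear open map $e\to(0,1)$. Redefine $f$ as $\zeta\circ\beta_v$ on $e\cap\{\beta_v>\frac12\}$. These regions are pairwise disjoint as $v$ and $e$ vary. Now $f=t_e$ on the part of $e$ near $v$.

\emph{Step 2.} Let $e$ be an edge at $v\in V$ with $\Dim e-1\geq\height\alpha(e)$. Then $e$ contains the interior of a maximal simplex of dimension $\Dim e$ with vertex $v$. Choose a small simplex $\tau$ of this dimension, with vertex $v$, such that $\tau\setminus\{v\}$ lies in that interior and $f=t_e$ on $\tau\setminus\{v\}$. Redefine $f$ there as a spike for $(\alpha(e),t_e)$. Once this is done for all such $e$, condition (R3) ensures that small neighbourhoods of each $v\in V$ have image $\up\alpha(v)$. So $f$ is open and polyhedral on all of $L$.

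\emph{Step 3.} For each piece $H$ of $G$, use (R2) to choose a piece $X$ with $\alpha(X)=H$ and $d=\Dim X\geq\height H$. Then $X$ contains the interior of a maximal $d$-simplex. Since $f$ is open and $f[X]\subseteq H$, it equals some top $t$ of $H$ on a non-empty open subset of this interior. Insert there a small copy of a patch for $(H,t)$.

The image of $f$ now contains every piece and, by (R2), every node of $G$.
\end{proof}

\subsection{Bounding the axioms}

Suppose that $\Dim P=n$ and $\Dim\Sing P\leq1$. The link of $\tau$ in $\lk(\rho,\Sd\Sigma)$ is the link of $\rho*\tau$ in $\Sd\Sigma$. So every branch point of a link is a vertex, and each $L\in\Links(P)$ has finite singular set.

Choose $N\geq2$ so that each $\Gamma(L)$ has at most $N$ nodes, $N$ pieces and $N$ edges. Lemma~\ref{lem:links} and Theorem~\ref{thm:diagram} give an effective test for being a frame of $P$. They also show:
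\begin{itemize}
\item[($*$)] If $F$ is a frame of $P$, then $F^+$ is tame, and $\Gamma(F^+)$ has at most $N$ nodes, $N$ pieces and $N$ edges.
\end{itemize}
Put $m=n+(N+2)^2$.

\begin{lemma}\label{lem:small}
Let $F$ be a rooted frame of height at most $n$ which is not a frame of $P$. Then $F$ has a p-morphic image $F'$ with $|F'|\leq b(n,m)$ which is not a frame of $P$.
\end{lemma}

\begin{proof}
We select at most $m$ upsets and take $q\colon F\to F'$ from Lemma~\ref{lem:quotient}. Write $G=F^+$ and $G'=(F')^+$.

In every case select, for each $i<n$, the set of points of depth at most $i$. Then $q$ identifies only points of equal depth, so it is strictly monotone. It follows that $q$ preserves depth, that $q[\Upp x]=\Upp q(x)$ for all $x$, and that $q[G]=G'$.

To \emph{protect} a branch point $g$, select $\up g$ and a partition of $\Upp g$ into non-empty upsets. Use three parts if $\Upp g$ has at least three components. Otherwise use its two components, one of which has positive height. Either way $q(g)$ is a branch point. Distinct protected points have distinct images, because their upsets are saturated. There are four cases.

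\emph{(i) $G$ is not tame.} Protect a branch point which is not minimal in $G$. Then $G'$ is not tame.

\emph{(ii) $G$ is tame and has more than $N$ nodes.} Protect $N+1$ of them. Then $G'$ has more than $N$ branch points.

\emph{(iii) $G$ is tame and some node $g$ has more than $N$ edges.} Select a partition of $\Upp g$ into $N+1$ non-empty upsets. Then $\Upp q(g)$ has more than $N$ components.

In these three cases $F'$ violates ($*$).

\emph{(iv) None of the above holds.} For each node $g$, select $\up g$ and all components of $\Upp g$. Select also all the pieces, or $N+1$ of them if there are more than $N$. Each $\{g\}$ is saturated, so $q(g)$ is minimal in $G'$. The components of $\Upp g$ are mapped onto pairwise disjoint connected upsets of the same heights, and these are the components of $\Upp q(g)$. So $q(g)$ is a branch point. By Lemma~\ref{lem:lift}, $G'$ has no other branch points. Thus $G'$ is tame, and $q$ induces bijections on nodes and on edges.

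A selected piece and its complement in $G\setminus\Sing G$ are both saturated upsets. Hence distinct selected pieces are mapped onto distinct pieces of $G'$, with their heights preserved. If $G$ has more than $N$ pieces, then so does $G'$, and $F'$ violates ($*$). Otherwise $\Gamma(G')\cong\Gamma(G)$. No member of $\Links(P)$ realises $G$, so by Theorem~\ref{thm:diagram} none realises $G'$.

In each case we have selected at most $n+(N+2)^2$ upsets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mathcal F$ be the set of rooted frames, up to isomorphism, which have height at most $n$ and size at most $b(n,m)$ and are not frames of $P$. This set is finite and computable. We claim that
\[
\Logic(P)=\BD_n+\{\chi(F)\mid F\in\mathcal F\}.
\]
All the axioms are valid on $P$. By Lemma~\ref{lem:small}, every rooted frame validating them is a frame of $P$. The right-hand side has the finite model property, so equality follows. A finitely axiomatisable logic with the finite model property is decidable.
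\end{proof}

\section{Non-finite axiomatisability}\label{sec:nonfinite}

We need an obstruction to being a frame of $P$, and a supply of frames of $P$.

\subsection{Seams}

\begin{definition}
A \emph{seam} of a frame $G$ is a non-empty downset $Z$ such that $\up z\setminus Z$ is split for every $z\in Z$.
\end{definition}

\begin{lemma}\label{lem:seam}
Let $\Lambda$ be a simplicial complex, $f\colon|\Lambda|\to G$ a realisation, and $Z$ a seam of $G$. Then $f$ maps some vertex of $\Lambda$ into $Z$.
\end{lemma}

\begin{proof}
Let $\Delta$ be an adapted subdivision, and let $Y=f^{-1}[Z]$, a non-empty subcomplex of $\Delta$. For $\rho\in Y$, the poset $\up\rho\setminus Y$ maps onto $\up f(\rho)\setminus Z$, so it is split. Let $d=\Dim Y$. Each $d$-simplex of $Y$ is then a branch point of $\Delta$. By Lemma~\ref{lem:subdivide}, its carrier is a $d$-dimensional branch point of $\Lambda$. Let $\sigma$ be one such carrier. It suffices to show that $\sigma\subseteq|Y|$.

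Suppose not. Then $d\geq1$, and $\sigma$ contains $d$-simplices $\rho_1\in Y$ and $\rho_2\notin Y$ of $\Delta$ which share a $(d-1)$-face $\pi$ with carrier $\sigma$. Any simplex of $Y$ strictly above $\pi$ has dimension $d$. Its carrier therefore has dimension $d$ and contains $\sigma$, so equals $\sigma$. But $\rho_1$ and $\rho_2$ are the only $d$-simplices in $\sigma$ which contain $\pi$. Hence
\[
\up\pi\setminus Y=\Upp\pi\setminus\{\rho_1\}.
\]
This poset is the image, under the carrier map, of $|\lk(\pi,\Delta)|$ with one vertex removed. By Lemma~\ref{lem:join}, $|\lk(\pi,\Delta)|$ is the suspension of $|\lk(\sigma,\Lambda)|$, which has at least two points. Such a suspension remains connected when any one point is removed. So $\up\pi\setminus Y$ is connected, although $\pi\in Y$. This is a contradiction.
\end{proof}

Triangulate each of the finitely many members of $\Links(P)$. Lemmas~\ref{lem:links} and~\ref{lem:seam} then yield:

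\begin{corollary}\label{cor:seams}
For every polyhedron $P$ there is $N$ such that, if $F$ is a frame of $P$, then $F^+$ does not have $N$ pairwise disjoint seams.
\end{corollary}

\subsection{Products}

\begin{lemma}\label{lem:product}
If $\Dim\Sing P\geq2$, there is $S\in\{\Fork,\Scott\}$ such that $Q\times S$ is a frame of $P$ for every rooted regular frame $Q$ of height at most $2$.
\end{lemma}

\begin{proof}
Take a branch point $\sigma$ of a triangulation of $P$ with $\Dim\sigma\geq2$. As $\up\sigma$ is not regular, there is a surjective p-morphism from $\up\sigma$ to some $S\in\{\Fork,\Scott\}$. Explicitly, if $\Upp\sigma$ has at least three components, collect them into three groups. Otherwise, send a component of positive height onto the two-element chain, with only its tops going to the top, and send the other component to the remaining point. So it suffices to show that $\st(\sigma)$ realises $Q\times\up\sigma$.

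Let $g\colon\R^2\to Q$ be a realisation, given by Lemma~\ref{lem:patch}. Choose an affine map $\pi$ from the ambient space to $\R^2$ which maps the affine hull of $\sigma$ onto $\R^2$ and sends the barycentre of $\sigma$ into $g^{-1}(\bot)$. Define
\[
\Phi(x)=(g(\pi(x)),\ \text{carrier of }x)\qquad(x\in\st(\sigma)).
\]
This map is polyhedral and attains the root, so we need only show that it is open.

Let $(c,\rho)\geq\Phi(x)$. Choose sequences $y_i\to x$ in $\Relint\rho$ and $z_i\to\pi(x)$ in $g^{-1}(c)$. There are vectors $u_i\to0$ parallel to $\sigma$ with $\pi(y_i+u_i)=z_i$. Adding $u_i$ changes only the barycentric coordinates at the vertices of $\sigma$, and these are positive at $x$. So for large $i$ we have $y_i+u_i\in\Relint\rho$, and hence $\Phi(y_i+u_i)=(c,\rho)$.
\end{proof}

\subsection{Opening the seams}

We fix notation for $S\in\{\Fork,\Scott\}$. Let $S_1,\dots,S_r$ be the components of $S^+$, with the largest first. Thus $r\in\{2,3\}$, and $S_2,\dots,S_r$ are points. Let $T$ be the chain $S_1$, with least element $0$ and greatest element $1$; these coincide for $\Fork$. Let $\lambda\colon S^+\to T$ be the p-morphism which is the identity on $S_1$ and equals $1$ elsewhere.

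\begin{proof}[Proof of Theorem~\ref{thm:nonfinite}]
Suppose that $\Logic(P)$ is axiomatised by formulas in $m$ variables. Take $N$ from Corollary~\ref{cor:seams} and $S$ from Lemma~\ref{lem:product}, and put $k=9\cdot2^m$.

\emph{A frame which is not a frame of $P$.} Let $M$ consist of the subsets of $\{1,\dots,k\}$ of size one or two, ordered by reverse inclusion, together with a root. Let $Z$ consist of the tuples $(A_1,\dots,A_r)$ of pairwise disjoint non-empty subsets of $\{1,\dots,k\}$ with $\sum_i|A_i|\leq r+1$, ordered by coordinatewise reverse inclusion.

The tops of $Z$ are the tuples of distinct singletons. Every other element lies below exactly two tops and nothing else. Moreover $Z$ is connected. Indeed, since $k\geq3r$, any two tops are both disjoint from a third, and one can pass between disjoint tops by changing one entry at a time.

Let $F$ consist of a root, the upset $M\times T$, and $N$ disjoint copies $Z_1,\dots,Z_N$ of $Z$. For $z=(A_1,\dots,A_r)\in Z_j$, set
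\[
\up z=\{z'\in Z_j\mid z'\geq z\}\ \cup\ \bigcup_{i=1}^r\up A_i\times\lambda[S_i],
\]
where $\up A_i$ is taken in $M$. This defines a partial order. The $r$ upsets $\up A_i\times\lambda[S_i]$ are pairwise disjoint and have at least three elements in total. So each $Z_j$ is a seam of $F^+$, and $F$ is not a frame of $P$.

\emph{A quotient.} It follows that some valuation on $F$ refutes an axiom $\varphi$. As $k>(r-1)2^m$, there are distinct $a_1,\dots,a_r$ such that the tops $(\{a_i\},1)$ agree on all $m$ variables. Let $q\colon F\to F'$ be the p-morphism which identifies these $r$ tops. The valuation descends to $F'$, so $F'\nvDash\varphi$. We obtain a contradiction by showing that $F'$ is a frame of $P$.

\emph{The quotient is a frame of $P$.} Let $w_j$ be the top $(\{a_1\},\dots,\{a_r\})$ of $Z_j$. Form $Q^+$ from the disjoint union of the $Z_j$ by adding a top $u$ and elements $e_1,\dots,e_N$ with $\Upp e_j=\{w_j,u\}$. Add a root to obtain $Q$. Since $Q^+$ is connected, $Q$ is regular of height $2$. So $Q\times S$ is a frame of $P$.

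For $i\leq r$ define $h_i\colon Q\to M$ by
\[
h_i(\bot)=\bot,\qquad h_i(A_1,\dots,A_r)=A_i,\qquad h_i(e_j)=h_i(u)=\{a_i\}.
\]
Each $h_i$ is a surjective p-morphism. Define a function $p\colon Q\times S\to F$ by
\begin{align*}
p(c,s)&=(h_i(c),\lambda(s))\quad(s\in S_i), & p(z,\bot)&=z\quad(z\in Z_j),\\
p(e_j,\bot)&=w_j, & p(u,\bot)&=(\{a_1\},0),
\end{align*}
and $p(\bot,\bot)=\bot$. This function is surjective. We compare $p[\up x]$ with $\up p(x)$.
\begin{itemize}
\item If $x\in Q\times S_i$, they are equal because $h_i$ and $\lambda$ are p-morphisms.
\item If $x=(z,\bot)$ with $z\in Z_j$, they are equal by the definition of $F$.
\item If $x=(e_j,\bot)$, then $\up x=\{e_j,w_j,u\}\times S$. Its image is $\up w_j$, because $p(u,\bot)\in\up w_j$.
\item If $x$ is the root, both are $F$.
\item If $x=(u,\bot)$, then $p[\up x]=\up p(x)\cup\{(\{a_i\},1)\mid 2\leq i\leq r\}$. The map $q$ identifies the extra points with $(\{a_1\},1)\in\up p(x)$.
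\end{itemize}
Hence $q\circ p$ is a p-morphism of $Q\times S$ onto $F'$. So $F'\vDash\Logic(P)$, contradicting $F'\nvDash\varphi$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Undecidability}\label{sec:undecidable}

Each of our two polyhedra is a cone over a convex body with flaps attached along a triangle. The flaps force a realisation to carry the triangle once around a prescribed loop, and the body then contracts that loop.

\subsection{The polyhedra}

Let $A\subseteq\R^2$ be a triangle, and let $D$ be the triangle spanned by the midpoints of its sides. Write $d_1,d_2,d_3$ for the sides of $D$, and $a_i$ for the vertex of $A$ which $d_i$ cuts off. Identify $\R^2$ with $\R^2\times\{0\}\subseteq\R^3$. We treat two cases together, taking $r$ and $T$ as in Section~\ref{sec:nonfinite}.
\begin{enumerate}
\item Let $S=\Fork$ and $J=\{0\}$. The \emph{flaps} on $d_i$ are the two triangles with base $d_i$ and third vertex $(a_i,\pm1)$.
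\item Let $S=\Scott$ and $J=[0,1]$. The only \emph{flap} on $d_i$ is the triangle with base $d_i$ and third vertex $(a_i,0)$.
\end{enumerate}
Thus each side has $r-1$ flaps. The \emph{body} is $B=D\times J$. Let $L\subseteq\R^3$ be the union of the body and the flaps, and let $P\subseteq\R^4$ be the cone over $L\times\{1\}$ with apex $0$. The first case gives $P_1$, which is three-dimensional and star-shaped. The second gives $P_2$, which is the union of the cones over the convex sets $B$ and $A$.

Call the cones over the body and the flaps the \emph{cells} of $P$. There are $3r-2$ cells, and the apex is their only common point. Let $R$ be the cone over $\partial D$. Distinct cells meet only inside $R$, and cells are convex, so $\Sing P\subseteq R$. For each cell $X$, the set $X\cap R$ is a union of proper faces of $X$. Hence $X\setminus R$ is convex and dense in $X$.

\subsection{Frames from loops}

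Let $K$ be a simplicial complex, and write $K^\op$ for its face poset with the order reversed. A \emph{loop} in $K$ is a simplicial map $w\colon C\to K$ from a triangulated circle $C$, whose vertices are divided into three non-empty consecutive blocks $V_1,V_2,V_3$. Let $C_i$ be the set of simplices of $C$ with a vertex in $V_i$.

The barycentres of the members of $C_i$ span a closed arc $I_i$ of $\Sd C$. The arcs $I_1,I_2,I_3$ cover $|C|$, and any two of them meet in one common endpoint.

The frame $F(K,w)$ consists of a root, the upset $K^\op\times T$, tops $t_{i,j}$ for $1\leq i\leq3$ and $1\leq j\leq r-1$, and the simplices $c\in C$, with
\[
\up c=\{\text{faces of }c\}\ \cup\ \bigl(\{\text{faces of }w(c)\}\times T\bigr)\ \cup\ \{t_{i,j}\mid c\in C_i\}.
\]
For a vertex $c$ we have $\Upp c\cong S^+$. Hence $C\cup\{\bot\}\subseteq\Sing F(K,w)$.

\begin{lemma}\label{lem:contract}
If $F(K,w)$ is a frame of $P$, then $w$ is null-homotopic in $|K|$.
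\end{lemma}

\begin{proof}
Let $f$ be a realisation of $F=F(K,w)$ by an open subpolyhedron, and take any $x\in f^{-1}(\bot)$. Let $U$ be the intersection of $P$ with a small open cube about $x$. We may assume that $U$ lies in the domain of $f$ and meets only cells containing $x$. Then $f[U]=F$.

The set $F\setminus(C\cup\{\bot\})$ is the disjoint union of $3r-2$ upsets, which we call \emph{parts}: $K^\op\times T$ and the singletons $\{t_{i,j}\}$. By Lemma~\ref{lem:pullback}, $f$ maps $U\setminus R$ into the union of the parts. For each cell $X$, the set $U\cap(X\setminus R)$ is convex, so it is mapped into a single part. Each part has a non-empty open preimage in $U$, and this must meet the dense set $U\setminus R$. There are as many cells as parts. So every cell meets $U$, and $f$ induces a bijection from cells to parts. In particular $x$ is the apex. Since $x$ was arbitrary, the apex is the only point mapped to $\bot$.

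By continuity, $f[U\cap X]$ lies in the downset generated by the part corresponding to $X$. Every element of $C$ is attained on $U\cap R$, which lies in the cone over $B$. No $t_{i,j}$ lies above all of $C$. So the cone over $B$ corresponds to $K^\op\times T$, and the cones over the flaps correspond to the $t_{i,j}$. Therefore, for each side $d_l$ there is an index $i(l)$ such that $f$ maps the part of the cone over $d_l$ inside $U$ into
\[
\dn(K^\op\times T)\cap\dn\{t_{i(l),1}\}=C_{i(l)}\cup\{\bot\}.
\]
A vertex in $V_i$ is attained on $U\cap R$ and belongs to no $C_{i'}$ with $i'\neq i$. So $l\mapsto i(l)$ is a permutation.

Restrict $f$ to a copy of $D$ scaled towards the apex so as to lie in $U$. This gives a polyhedral map
\[
f_0\colon D\to C^\op\cup(K^\op\times T)\qquad\text{with}\qquad f_0[d_l]\subseteq C_{i(l)}.
\]
The codomain maps monotonically to $K^\op$ by $c\mapsto w(c)$ and $(\kappa,t)\mapsto\kappa$. Take a triangulation $\Theta$ of $D$ adapted to $f_0$. Monotone maps send chains to chains, so we obtain simplicial maps
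\[
\Phi\colon\Sd\Theta\to\Sd K\qquad\text{and}\qquad\gamma\colon\Sd\partial\Theta\to\Sd C.
\]
On $\partial D$ we have $\Phi=(\Sd w)\circ\gamma$, where $\Sd w$ sends the barycentre of $c$ to that of $w(c)$. The map $\gamma$ sends $d_l$ into $I_{i(l)}$, so it has degree $\pm1$. As $\Phi$ is defined on the whole disc, $\Sd w$ is null-homotopic. Finally, $\Sd w$ is homotopic to $w$, since both map each simplex $c$ into $w(c)$.
\end{proof}

\begin{lemma}\label{lem:fill}
If $w$ is null-homotopic in $|K|$, then $F(K',w)$ is a frame of $P$ for some subcomplex $K'$ of $K$ containing the image of $w$.
\end{lemma}

\begin{proof}
By relative simplicial approximation \cite{Zeeman}, $w$ extends to a simplicial map $\psi\colon\Theta\to K$, where $\Theta$ is a triangulated disc with boundary $C$. Let $K'$ be its image. Each face of $\psi(\theta)$ is the image of a face of $\theta$, so $\psi\colon\Theta^\op\to(K')^\op$ is a surjective p-morphism. Identify $|\Theta|$ with $D$ by a PL homeomorphism carrying $I_i$ to $d_i$.

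Define $\delta\colon D\to\Theta^\op$ as follows. If the carrier of $x$ in $\Sd\Theta$ is the chain $\theta_0\subset\dots\subset\theta_l$, put $\delta(x)=\theta_0$. Each face of $\theta_0$ is the least member of a chain which extends this one and contains a triangle. So $\delta$ is a realisation, and every face of $\delta(x)$ is attained at interior points of $D$ arbitrarily near $x$. Similarly, $\delta$ restricts to a realisation $\partial D\to C^\op$. For $x\in\partial D$, we have $\delta(x)\in C_i$ if and only if $x\in d_i$.

Let $\eta\colon J\to T$ send $0$ to $0$ and all other points to $1$. Define $f\colon L\to F(K',w)^+$ by three rules:
\begin{itemize}
\item $f(x,0)=\delta(x)\in C$ for $x\in\partial D$;
\item $f(x,s)=(\psi(\delta(x)),\eta(s))$ at all other points of $B$;
\item $f=t_{i,j}$ on the $j$th flap on $d_i$, away from $d_i$.
\end{itemize}
This map is surjective and has semilinear fibres. Away from $\partial D$ it is locally a constant top or a product of continuous open maps. Let $x\in\partial D$ and $c=\delta(x)$, and take a small neighbourhood of $x$ in $L$. Its part in $\partial D$ is mapped onto the faces of $c$. The rest of its part in $B$ is mapped onto $\{\text{faces of }w(c)\}\times T$. What remains is mapped onto $\{t_{i,j}\mid c\in C_i\}$. The union of these images is $\up c$.

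So $f$ is a realisation. Extending it along rays, and sending the apex to $\bot$, gives a realisation $P\to F(K',w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
By Theorem~\ref{thm:known}(1), a formula fails on $P$ if and only if it fails on some iterated barycentric subdivision of a fixed triangulation. So $\Logic(P)$ is $\Pi^0_1$.

By the Novikov-Boone theorem, there is a finitely presented group for which the set of words equal to the identity is $\Sigma^0_1$-complete \cite[Chapter~12]{Rotman}. Fix a finite connected simplicial complex $K$ with this fundamental group. From a word we can compute a loop $w$ in $K$ representing it. We can then compute the formula
\[
\varphi_w=\bigwedge_{K'}\chi(F(K',w)),
\]
where $K'$ ranges over the subcomplexes of $K$ containing the image of $w$. A loop which is null-homotopic in $|K'|$ is null-homotopic in $|K|$. So by Lemmas~\ref{lem:contract} and~\ref{lem:fill}, $P\nvDash\varphi_w$ if and only if the word equals the identity. Hence $\Logic(P)$ is $\Pi^0_1$-hard.
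\end{proof}

\section{Conclusion}

The logic of a polyhedron is finitely axiomatisable exactly when no simplex of dimension at least two has a split link. This can be read off from any triangulation, and when it holds the axioms can be computed.

We have not obtained a similar criterion for decidability. A singular set of dimension at most one is sufficient, and $P_1$ and $P_2$ show that this bound cannot be raised to two. It remains open which polyhedra with larger singular sets have decidable logics. The proof of Lemma~\ref{lem:contract} suggests that an answer must involve the way loops in the singular set of a link contract in that link. A second question is which logics of infinite classes of polyhedra are finitely axiomatisable. Both halves of our argument use the finiteness of $\Links(P)$, and there are continuum many such logics \cite{dekker}, so a different criterion will be needed.

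\end{document}
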